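\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\lcm}{lcm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{prob}{Open Problem}

\title{\bf Uniform Diophantine approximation with restricted denominators: the optimal logarithmic exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(a_n)_n$ be any sequence of distinct positive integers. We show that for almost every $\alpha$ and all large $N$, some $n\le N$ satisfies $\|a_n\alpha\|\le \log N(\log\log N)^{5+\varepsilon}/N$. This improves the rate $(\log N)^{2+\varepsilon}/N$ of Hauke-Treuer and Munsch. The statement becomes false, even for increasing sequences, if $5+\varepsilon$ is replaced by $1$. The best universal rate is thus determined up to a power of $\log\log N$.
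\end{abstract}

\section{Introduction and statement of results}

\subsection{Uniform approximation along subsequences}

Write $\|\cdot\|$ for the distance to the nearest integer and $\lambda$ for Lebesgue measure. By Dirichlet's theorem, $\min_{n\le N}\|n\alpha\|<1/N$ for every $\alpha$ and every $N$. We ask how much of this survives, for almost every $\alpha$, when the denominators come from an arbitrary sequence $\A=(a_n)_n$ of distinct positive integers. For $\psi:\N\to(0,\infty)$, let
\[
W_u(\psi,\A):=\Big\{\alpha\in[0,1):\ \min_{n\le N}\|a_n\alpha\|\le\psi(N)\text{ for all sufficiently large }N\Big\},
\]
and call $\psi$ \emph{admissible} if $\lambda(W_u(\psi,\A))=1$ for every such $\A$.

The main theorem on uniform approximation of Hauke-Treuer and Munsch \cite[Theorem 4]{HM} states that $(\log N)^{2+\varepsilon}/N$ is admissible. Our main result removes a full logarithm.

\begin{thm}\label{main}
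Let $(a_n)_n$ be a sequence of distinct positive integers, and let $\varepsilon>0$. Then for Lebesgue almost every $\alpha$ and all sufficiently large $N$,
\[
\min_{n\le N}\|a_n\alpha\|\le\frac{\log N\,(\log\log N)^{5+\varepsilon}}{N}.
\]
\end{thm}

It was left open in \cite{HM} whether even $(\log N)^\varepsilon/N$ is admissible. The following consequence of the inhomogeneous Dirichlet theorem of Kleinbock and Wadleigh \cite{KW} shows that it is not, and that the power of $\log N$ in Theorem \ref{main} is optimal.

\begin{thm}\label{sharp}
Let $\psi:\N\to(0,\infty)$ be non-increasing with $\sum_n 1/(n^2\psi(n))=\infty$. Then $\lambda(W_u(\psi,\A))=0$ for some strictly increasing sequence $\A$ of positive integers. In particular, the rate $\log N\log\log N/N$ is not admissible.
\end{thm}

\subsection{The exceptional set at a single scale}

For functions and subsets of $\R$ with a rational period, $\E$ and $\PP$ denote mean value and density. For a finite set $A$ of positive rationals, put
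\[
h(A,\eta):=\PP\big(\|a\alpha\|>\eta\text{ for all }a\in A\big).
\]
Theorem \ref{main} follows from a bound that is uniform in $A$.

\begin{thm}\label{finite}
There is an absolute constant $c>0$ such that for every set $A$ of $N\ge2$ positive integers and every $\Psi\ge2$,
\begin{equation}\label{target}
h\Big(A,\frac\Psi N\Big)\ll\exp\Big(-\frac{c\Psi}{\log N}\Big)+\frac{(\log\Psi)^4}{\Psi}.
\end{equation}
\end{thm}

\subsection{Earlier bounds on the problem}

The classical approach bounds the variance of $\#\{a\in A:\|a\alpha\|\le\eta\}$ by a GCD sum; see Dyer and Harman \cite{DH}. With the sharp estimate of de la Bret\`eche and Tenenbaum \cite{BT}, it gives the rate $\exp((\log N)^{1/2+o(1)})/N$. A one-sided analogue of $h$ was treated by the second moment method in the work of Alon and Ruzsa \cite{AR} on non-vanishing transversals, whose result was recently improved by Beker \cite{Bek}.

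Hauke-Treuer and Munsch, building on Aistleitner, El-Baz and Munsch \cite{AEM}, discard the fractions whose numerator and denominator share a prime below $N^2$. They then apply the variance estimate of Koukoulopoulos, Maynard and Yang \cite{KMY}. In our notation, their argument gives $h(A,\Psi/N)\ll_\varepsilon(\log N/\Psi)^{1-\varepsilon}$. One logarithm is lost in the sieve and another in the Borel--Cantelli lemma. In \eqref{target} the sieve loss occurs only in the exponential term, so the two losses no longer multiply.

We have not been able to close the gap between Theorems \ref{main} and \ref{sharp}.

\begin{prob}
Does \eqref{target} hold without the factor $(\log\Psi)^4$? This would make $\log N(\log\log N)^{1+\varepsilon}/N$ admissible.
\end{prob}

\subsection*{Organization of the paper}

Section \ref{sec:heur} explains the strategy. Section \ref{sec:var} contains the estimates for GCD sums and variances. Theorem \ref{finite} is proved in Section \ref{sec:finite}, and Theorems \ref{main} and \ref{sharp} in Section \ref{sec:unif}.

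\section{Heuristics and the general strategy}\label{sec:heur}

\subsection{Ideas for sets of small height}

The quantity $h(A,\eta)$ is invariant under rational dilations of $A$. Suppose first that, after dilation, $A$ consists of fractions of height $\exp(\Psi^{O(1)})$. The primes in the numerators are then cheap to sieve, and the loss comes from the denominators.

Consider $a=u/p$. The inequality $\|a\alpha\|\le\eta$ says that $u\alpha$ lies within $p\eta$ of an integer divisible by $p$. Given the fractional part of $\alpha$, the divisibility is decided by $\lfloor\alpha\rfloor\bmod p$, and these residues are independent for different primes. We reveal them one at a time, and apply Chebyshev's inequality to the sum of the conditional probabilities of a solution. Averaging over the largest prime saves a factor $\pi(p)/p\asymp1/\log p$ in the variance. This repays the cost of sieving by the primes below $p$.

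For the variance we start from the overlap count of Pollington and Vaughan \cite{PV} and a GCD sum bound modelled on Green and Walker \cite[Lemma 2.1]{GW}. These suffice for very small radii. We reach the actual radii through dilations by primes, in the spirit of K\'atai \cite{Kat}, and Markov's inequality for polynomials, used much as in \cite{CGTH}.

\subsection{Ideas for arbitrary sets}

A dichotomy reduces the general case to the previous one. If half of $A$ is spanned by few elements with coefficients of moderate height, we replace the generators by small integers with the same short relations (compare Frank and Tardos \cite{FT}). Bazzi's theorem on limited independence \cite{Baz} shows that this hardly changes $h$.

Otherwise, the number of sieved solutions from half of $A$ vanishes with about the Poisson probability. Its moments may be huge, so we restrict inclusion--exclusion to independent subsets, as in Whitney's broken circuit theorem \cite{Whi}. The errors are controlled by an argument adapted from the lower bound for two-query locally decodable codes \cite{GKST}.

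\section{Proofs for GCD sums and variances}\label{sec:var}

\subsection{Prerequisites}

For a finite set $S$ of primes, Mertens' theorem gives
\[
\Pi(S):=\prod_{p\in S}(1-1/p)^{-1}\ll\log(|S|+2).
\]
Let $\nu_p$ be the $p$-adic valuation, $\omega(d)$ the number of primes dividing $d$, and $\omega(d,d')$ the number of primes with $\nu_p(d)\ne\nu_p(d')$. For $0<\sigma\le1/2$, put
\[
r=\frac2{1+\sigma},\qquad r'=\frac2{1-\sigma},\qquad G_\sigma(d,d')=\Big(\frac{\gcd(d,d')}{\sqrt{dd'}}\Big)^{1-\sigma}.
\]
As in \cite{HM}, an overlap of two intervals is \emph{perfect} if their centres coincide. The function $\Delta=\one_{[-\rho,\rho]}*\one_{[-\rho',\rho']}$ is even and non-increasing on $[0,\infty)$. Comparison with its integral gives, for $\ell>0$,
\begin{equation}\label{riemann}
0\le4\rho\rho'\ell-\sum_{n\ne0}\Delta(n/\ell)\le4\min\{\rho,\rho',\rho\rho'\ell\}.
\end{equation}

\begin{lem}\label{two}
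Let $a,a'$ be positive rationals with $a/a'=q/q'$ in lowest terms, and let $0<\eta<1/2$. Consider the intervals $|a\alpha-b|\le\eta$ and $|a'\alpha-b'|\le\eta$, for $b,b'\in\Z$. Their non-perfect overlaps have density at most $4\eta^2$. Their perfect overlaps have density $2\eta/\max\{q,q'\}$, and require $q\mid b$ and $q'\mid b'$.
\end{lem}

\begin{proof}
Rescale so that $a=q$ and $a'=q'$. Up to integer translation, each multiple of $1/(qq')$ is the difference of exactly one pair of centres. Now use \eqref{riemann} and $\Delta(0)=2\min\{\rho,\rho'\}$.
\end{proof}

Let $F_{d,\rho}(\alpha):=\#\{b\in\Z:\gcd(b,d)=1,\ |\alpha-b/d|\le\rho\}$.

\begin{lem}\label{cov}
For $d,d'\in\N$ and $\rho,\rho'>0$,
\[
\big|\Cov(F_{d,\rho},F_{d',\rho'})-\one_{d=d'}\,2\varphi(d)\min\{\rho,\rho'\}\big|\le4\cdot2^{\omega(d,d')}G_\sigma(d,d')(d\rho\,d'\rho')^{1/r}.
\]
\end{lem}

\begin{proof}
Let $\ell=\lcm(d,d')$. Then $\E F_{d,\rho}F_{d',\rho'}=\sum_{n\in\Z}\kappa(n)\Delta(n/\ell)$, where $\kappa(n)$ counts the pairs of reduced residues with $b/d-b'/d'\equiv n/\ell\pmod1$. This count factors over the primes $p\mid\ell$. With $\nu=\nu_p(\gcd(d,d'))$, the factor at $p$ is $p^{\nu-1}(p-2+\one_{p\mid n})$ if $\nu_p(d)=\nu_p(d')$, and $\varphi(p^\nu)(1-\one_{p\mid n})$ otherwise. Hence
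\[
\kappa(n)=\sum_{q\mid n}\beta(q),\qquad\sum_q|\beta(q)|\le2^{\omega(d,d')}\gcd(d,d'),\qquad\ell\sum_q\frac{\beta(q)}q=\varphi(d)\varphi(d').
\]
The term $n=0$ equals $\one_{d=d'}2\varphi(d)\min\{\rho,\rho'\}$. For the other terms, apply \eqref{riemann} with $\ell/q$ in place of $\ell$, bounding its right side by $4(\sqrt{\rho\rho'})^{1-\sigma}(\rho\rho'\ell)^\sigma$.
\end{proof}

\begin{lem}\label{gal}
Let $(x_d)$ and $(y_d)$ be non-negative and finitely supported on integers composed of primes in $S$. Then
\[
\sum_{d,d'}6^{\omega(d,d')}G_\sigma(d,d')x_dy_{d'}\le\big(\exp(1/\sigma)\Pi(S)\big)^{O(1)}\|x\|_r\|y\|_r.
\]
\end{lem}

\begin{proof}
The kernel is a product over primes. By induction on $|S|$, the best constant is at most $\prod_{p\in S}B_p$, where $B_p$ is the supremum of
\begin{equation}\label{local}
\sum_ix_iy_i+6\sum_{i\ne j}p^{-|i-j|/r'}x_iy_j
\end{equation}
over non-negative sequences on $\Z$ with $\|x\|_r=\|y\|_r=1$.

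The numbers $z_i=(x_iy_i)^{r/2}$ have sum at most $1$. After a shift, the largest is $z_0=1-\gamma$. Then $x_0^r,y_0^r\ge1-2\gamma$, so the remaining entries of $x$, and those of $y$, have $\ell^2$-norm at most $(2\gamma)^{1/r}$. By Cauchy--Schwarz for each value of $i-j$, the second term of \eqref{local} is at most $C\gamma^{1/r}p^{-1/r'}$, with $C\ge1$ absolute. The first term is
\[
\sum_iz_i^{1+\sigma}\le\min\{1-\sigma\gamma,\ 1-\gamma(1-\gamma^\sigma)\}.
\]
For $\sigma/4\le\kappa\le1$, Young's inequality and $r'/r\le1+4\sigma$ give
\begin{equation}\label{young}
C\gamma^{1/r}p^{-1/r'}\le\kappa\gamma+O\big(1/(\kappa p)\big).
\end{equation}

For $p\le1/\sigma$ we use $B_p\le1+C$. For $1/\sigma<p\le(C/\sigma)^8$ we take $\kappa=\sigma$ and get $B_p\le1+O(1/(\sigma p))$. Both ranges contribute $\exp(O(1/\sigma))$ to the product.

Now let $p>(C/\sigma)^8$. If $\gamma\ge p^{-1/2}$, then $C\gamma^{1/r}p^{-1/r'}\le C\gamma p^{-1/8}\le\sigma\gamma$, so \eqref{local} is at most $1$. Otherwise we use \eqref{young} with $\kappa=1-p^{-\sigma/2}$. Thus $B_p\le1+O(1/p+1/(\sigma p\log p))$, and the lemma follows.
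\end{proof}

\subsection{A weighted variance estimate}

\begin{prop}\label{variance}
Let $f_t=\sum_iw_iF_{d_i,t\rho_i}$ be a finite sum with $w_i,\rho_i>0$, where the integers $d_i$ are composed of primes in $S$ and need not be distinct. Put
\[
P_{ij}:=\one_{d_i=d_j}\,2w_iw_j\varphi(d_i)\min\{\rho_i,\rho_j\}.
\]
Suppose that $X\ge3$ is an upper bound for $\Pi(S)$, for $\E f_1$, and for the total perfect overlap $\sum_{i,j}P_{ij}$. Then $\Var f_\tau\ll X(\log X)^3$ for some $\tau\in(1/2,1]$.
\end{prop}

\begin{proof}
\emph{Step 1: a crude bound.} Let $C_{ij}(t)=w_iw_j\Cov(F_{d_i,t\rho_i},F_{d_j,t\rho_j})$. By Lemma \ref{cov},
\begin{equation}\label{Cij}
|C_{ij}(t)-tP_{ij}|\le t^{1+\sigma}R_{ij}(\sigma),
\end{equation}
where $R_{ij}(\sigma):=4w_iw_j2^{\omega(d_i,d_j)}G_\sigma(d_i,d_j)(d_i\rho_id_j\rho_j)^{1/r}$.

Let $W_d=\sum_{d_i=d}w_i\one_{[-\rho_i,\rho_i]}$, and let $2\ell_d(y)$ be the length of the interval $\{W_d>y\}$. Both $\sum_d\varphi(d)\int W_d$ and $\sum_d\varphi(d)\int W_d^2$ are at most $X$, so $\sum_dd\ell_d(y)\le X^2\min\{y^{-1},y^{-2}\}$. By Minkowski's inequality, the numbers
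\[
x_d:=\sum_{d_i=d}w_i(d\rho_i)^{1/r}=\int_0^\infty(d\ell_d(y))^{1/r}\,\mathrm dy
\]
satisfy $\|x\|_r\ll X^2/\sigma$. Lemma \ref{gal} now gives
\begin{equation}\label{crude}
\sum_{i,j}3^{\omega(d_i,d_j)}R_{ij}(\sigma)\le\big(X\exp(1/\sigma)\big)^{O(1)}.
\end{equation}
Let $J$ be a fixed power of $X$, so large that the sum in \eqref{crude} is at most $\sqrt J$ for $\sigma=1/2$. From now on $t=1/(2J)$, the letter $p$ denotes a prime in $(J,2J]$, and $e,Q$ denote squarefree products of such primes. Write $i\sim_ej$ if $\nu_p(d_i)=\nu_p(d_j)$ for all $p\mid e$, and put $V_Q(\tau)=\sum_{i\sim_Qj}C_{ij}(\tau)$. By \eqref{Cij},
\begin{equation}\label{smallscale}
V_Q(t)\le tX+t^{3/2}\sqrt J\le2tX.
\end{equation}

\emph{Step 2: a polynomial.} In terms of Ramanujan sums, $\widehat F_{d,\rho}(n)=c_d(n)\sin(2\pi n\rho)/(\pi n)$ for $n\ne0$. Parseval's identity expresses $C_{ij}(t)$ as a sum over $n\ne0$. For $i\sim_ej$, let $C_{ij}^{(e)}$ be the part of that sum where $\nu_p(n)>\nu_p(d_i)$ for all $p\mid e$. If $g=\prod_{p\mid e}p^{\nu_p(d)}$, then
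\[
\widehat F_{d,\rho}(gen)=\frac{\varphi(g)}{ge}\,\widehat F_{d/g,\,ge\rho}(n).
\]
Lemma \ref{cov}, applied to $d_i/g$ and $d_j/g$, therefore yields
\begin{equation}\label{Ce}
|C_{ij}^{(e)}|\le e^{-2}\big(etP_{ij}+(et)^{1+\sigma}R_{ij}(\sigma)\big)\le te^{\sigma-1}\big(P_{ij}+R_{ij}(\sigma)\big).
\end{equation}
Let $\omega_{ij}$ be the number of $p\in(J,2J]$ with $i\not\sim_pj$, and define
\[
\Phi(\theta):=\sum_{i,j}(1-\theta)^{\omega_{ij}}\sum_{e:\ i\sim_ej}(-\theta)^{\omega(e)}C_{ij}^{(e)}.
\]

For $\theta\in[0,1]$, form $Q$ by including each $p$ independently with probability $\theta$. Then $\Phi(\theta)$ is the expectation of $\sum_{i\sim_Qj}\sum_{e\mid Q}\mu(e)C_{ij}^{(e)}$. Now $V_Q(t)$ is the sum of $|\widehat f_{\mathcal C,t}(n)|^2$ over $n\ne0$ and over the classes $\mathcal C$ of $\sim_Q$, where $f_{\mathcal C,t}$ is the part of $f_t$ with $i\in\mathcal C$. The sum over $e\mid Q$ merely deletes some of these non-negative terms. Hence $0\le\Phi\le2tX$ on $[0,1]$.

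For complex $|\theta|\le2$, take $\sigma=1/\log J$ in \eqref{crude} and \eqref{Ce}. Since $\prod_p(1+2p^{\sigma-1})\ll1$, we get $|\Phi(\theta)|\le tX^{O(1)}$. By Cauchy's estimates, $\Phi$ differs on $[0,1]$ by at most $t$ from its Taylor polynomial of some degree $m\ll\log X$. Markov's inequality states that $\max_{[0,1]}|T'|\le2m^2\max_{[0,1]}|T|$ for polynomials $T$ of degree at most $m$. So $|\Phi'(0)|\ll tX(\log X)^2$. On the other hand,
\[
-\Phi'(0)=\sum_{i,j}\omega_{ij}C_{ij}(t)+\sum_p\sum_{i\sim_pj}C_{ij}^{(p)}.
\]
As $\omega_{ij}P_{ij}=0$, the first sum is at most $t^{3/2}\sqrt J\le t$ in absolute value. Thus
\begin{equation}\label{derivative}
\sum_p\sum_{i\sim_pj}C_{ij}^{(p)}\ll tX(\log X)^2.
\end{equation}
Each inner sum here is a sum of squares, and so is non-negative.

\emph{Step 3: dilation.} Fix $p$, and let $\mathcal C=\{i:\nu_p(d_i)=\nu\}$. The formula for $\widehat F_{d,\rho}$ shows that
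\[
|\widehat f_{\mathcal C,pt}(n)|=|\widehat f_{\mathcal C,t}(pn)|\cdot
\begin{cases}p&\text{if }\nu_p(n)\ge\nu,\\ p/(p-1)&\text{if }\nu_p(n)=\nu-1,\\0&\text{otherwise.}\end{cases}
\]
Therefore $V_p(pt)\le p^2\sum_{i\sim_pj}C_{ij}^{(p)}+4V_p(t)$. Moreover, since $pt\le1$,
\[
\sum_p|\Var f_{pt}-V_p(pt)|\le\sum_{i,j}\omega_{ij}R_{ij}(1/2)\le\sqrt J.
\]
With \eqref{smallscale} and \eqref{derivative}, this gives $\sum_p\Var f_{pt}\ll JX(\log X)^2$. There are $\gg J/\log J$ primes in $(J,2J]$, so one of the values $\tau=pt$ is as required.
\end{proof}

\section{Proofs of results on the exceptional set}\label{sec:finite}

\subsection{Prerequisites}

Theorem \ref{finite} is trivial if $\Psi<\log N$, if $\Psi\ge N/2$, or if $N$ is bounded. As $h$ is monotone in its second argument, we may assume that $N$ is large and $\log N\le\Psi\le N/4$. Put
\[
\eta=\Psi/N,\qquad K=\exp(\Psi^3),\qquad H=\exp(\Psi^{13}).
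\]
In this section $B$ always denotes a set with $N/2\le|B|\le N$.

A tuple $Y=(y_1,\dots,y_m)$ of integers is \emph{$T$-independent} if it satisfies no non-trivial linear relation with integer coefficients in $[-T,T]$. We write
\[
\langle Y\rangle_T:=\Big\{\frac{c_1y_1+\dots+c_my_m}{c_0}:\ c_i\in\Z\cap[-T,T],\ c_0\ne0\Big\}.
\]
We call $B\subset\N$ \emph{spread} if $|B\cap\langle Y\rangle_H|\le\Psi^{-20}N$ for every tuple $Y$ of at most $\Psi^{10}$ integers. In that case, choosing the entries one at a time shows that
\begin{equation}\label{generic}
\#\{Y\in B^m:\ Y\text{ is not $H$-independent}\}\le2\Psi^{-10}|B|^m\qquad(m\le\Psi^{10}).
\end{equation}

\subsection{Spread sets}

Let $B$ be spread and let $s=\lceil10\log\Psi\rceil$. For $Z\in B^j$, define a graph on $B$ by joining distinct $x,x'$ if
\[
cx-c'x'=\mathbf c\cdot Z
\]
for some non-zero $c,c'\in\Z$ and non-zero $\mathbf c\in\Z^j$, with all coefficients at most $2K^2$ in absolute value. Fix a maximal matching in this graph, and let $C_Z$ be the set of matched vertices. Every edge meets $C_Z$.

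\begin{lem}\label{matching}
For $0\le j\le s$, the average of $|C_Z|/|B|$ over $Z\in B^j$ is $O(\Psi^{-8})$.
\end{lem}

\begin{proof}
Call the average $\beta$, and let $m=\lfloor\Psi^9\rfloor$. Choose $x_0\in B$ and $Z_1,\dots,Z_m\in B^j$ uniformly and independently. Define a walk as follows. If $x_{i-1}\in C_{Z_i}$, toss a fair coin to decide whether $x_i$ is $x_{i-1}$ or its partner in the matching for $Z_i$. Otherwise put $x_i=x_{i-1}$. Given $Z_1,\dots,Z_m$, each step preserves the uniform distribution on $B$. The expected number of tosses is therefore $m\beta$.

Now fix an $H$-independent tuple $(x_0,Z_1,\dots,Z_m)$. The relations along the walk give
\[
c_0x_m=c_0'x_0+\sum_i\mathbf c_i\cdot Z_i,\qquad c_0\ne0,
\]
with integer coefficients bounded by $(2K^2)^m$, where $\mathbf c_i\ne0$ exactly when $x_i\ne x_{i-1}$. Since $2(2K^2)^{2m}\le H$, the endpoint $x_m$ determines the vectors $\mathbf c_i/c_0$, and hence the whole sequence of tosses. The expected length of that sequence equals its entropy in bits, which is thus at most $\log N/\log2$.

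By \eqref{generic}, we conclude that $m\beta\le\log N/\log2+2m\Psi^{-10}$.
\end{proof}

\begin{prop}\label{spread}
If $B$ is spread, then $h(B,\eta)\ll\exp(-c\Psi/\log N)+1/\Psi$ for an absolute $c>0$.
\end{prop}

\begin{proof}
Let $P=\prod_{p\le N}p$. Choose $\eta_0\le\eta$ so that $\varrho:=2\eta_0\varphi(P)/P$ satisfies
\[
\Lambda:=|B|\varrho=\min\{\log\Psi,\ 2|B|\eta\varphi(P)/P\}.
\]
Then $\varrho\gg1/N$ and $\eta_0\asymp\varrho\log N$, so $\eta_0\ge1/N$. Let $F$ be the indicator function of the set of reals within $\eta_0$ of an integer coprime to $P$. Put $\X=\{a\in B:F(a\alpha)=1\}$. It suffices to show that
\begin{equation}\label{poisson}
\PP(\X=\emptyset)=\exp(-\Lambda)+O(1/\Psi).
\end{equation}

\emph{Step 1: local probabilities.} We first construct trigonometric polynomials $F^-\le F\le F^+$ with $\|F^+-F^-\|_2\le N^{-10}$, whose frequencies are fractions with numerator and denominator bounded by $\exp(3\Psi^2)$. We have
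\[
F(x)=\sum_{e\mid P}\mu(e)\one\big[\|x/e\|\le\eta_0/e\big].
\]
Let $k=\lceil\log N\rceil$. The truncations to $\omega(e)\le k-1$ and to $\omega(e)\le k$ enclose $F$. Near an integer $b$ they differ by at most $\binom{\omega(\gcd(b,P))}k\le(1+y)^{\omega(\gcd(b,P))}y^{-k}$, for any $y>0$. With $y=\exp(11)$, their difference has $L^2$-norm at most $N^{-11}(\log N)^{O(1)}$. Next, replace each of the at most $N^k$ indicator functions by its Selberg majorant or minorant of degree $n=N^{2k+22}$, according to the sign. These polynomials are uniformly bounded and have $L^1$-error $1/(n+1)$; see \cite[Chapter 1]{Mon}. This adds $O(N^{-11})$ in $L^2$ and gives $F^\pm$.

If $I\subset B$ is $K$-independent and $|I|\le s$, the mean of any product $\prod_{a\in I}F^\pm(a\alpha)$ factors, because $\exp(3s\Psi^2)\le K$. Writing $F_a$ for $F(a\alpha)$, we have
\[
0\le\prod_{a\in I}F_a^+-\prod_{a\in I}F_a\le\sum_{a\in I}(F_a^+-F_a^-)\prod_{a'\in I\setminus\{a\}}F_{a'}^+.
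\]
It follows that
\begin{equation}\label{indep}
\PP(I\subset\X)=\varrho^{|I|}\big(1+O(\Psi^{-8})\big).
\end{equation}

For distinct $x,x'\in B$, Lemma \ref{two} gives $\PP(x,x'\in\X)\le4\eta_0^2+2\eta_0/N$, since a perfect overlap forces $\gcd(qq',P)=1$ and hence $\max\{q,q'\}>N$. So $\E F_x^+F_{x'}^+\ll\eta_0^2$. Suppose also that $x'\in\langle x\rangle_{2K^2}$ and that $(Z,x)$ is $H$-independent, where $Z\in B^j$ and $j\le s$. Then the mean of $F_x^+F_{x'}^+\prod_{z\in Z}F_z^+$ equals $(\E F_x^+F_{x'}^+)(\E F^+)^j$. Hence
\begin{equation}\label{parallel}
\PP(Z\cup\{x,x'\}\subset\X)\ll\varrho^j\eta_0^2\ll\varrho^{j+1}\Psi^2/N.
\end{equation}

\emph{Step 2: inclusion--exclusion.} Call $I\subset B$ \emph{free} if it is $K$-independent and $|I|\le s$. Given a subset of $B$, run through it in increasing order, keeping an element whenever the kept set stays free. The subsets with outcome $I$ are exactly those between $I$ and $I\cup\mathcal R(I)$, where
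\[
\mathcal R(I):=\big\{a\in B\setminus I:\ \{x\in I:x<a\}\cup\{a\}\text{ is not free}\big\}.
\]
Grouping the terms of $\one_{\X=\emptyset}=\sum_{T\subset\X}(-1)^{|T|}$ by outcome, we get
\[
\PP(\X=\emptyset)=\sum_{I\text{ free}}(-1)^{|I|}\,\PP\big(I\subset\X,\ \X\cap\mathcal R(I)=\emptyset\big).
\]
By \eqref{generic} and \eqref{indep}, this equals
\begin{equation}\label{expansion}
\exp(-\Lambda)+O\big(\Lambda^s/s!+\Psi^{-8}\exp(\Lambda)+\mathcal E\big),
\end{equation}
where $\mathcal E$ is the sum of $\PP(I\subset\X,\ \X\cap\mathcal R(I)\ne\emptyset)$ over the $H$-independent $I$ with $|I|<s$. The first two error terms are $O(1/\Psi)$, as $\Lambda\le\log\Psi$.

\emph{Step 3: bounding $\mathcal E$.} Fix $\alpha$ and $Z\in B^j$, with $j\le s$. Call $x\in\X$ \emph{bad} if $(Z,x)$ is $H$-independent and there is a witness $a\in\X\setminus\{x\}$ with
\[
cx-c'a=\mathbf c\cdot Z,\qquad cc'\ne0,
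\]
all coefficients being integers in $[-K,K]$. Then $(Z,a)$ is $K$-independent, since otherwise $x\in\langle Z\rangle_{2K^2}$. If the event attached to $I$ in $\mathcal E$ occurs, then some $x\in I$ is bad for every ordering $Z$ of $I\setminus\{x\}$. Thus
\begin{equation}\label{Ebound}
\mathcal E\le\sum_{j<s}\frac1{j!}\sum_{Z\in B^j}\E\big[\one_{Z\subset\X}\,\#\{\text{bad }x\}\big].
\end{equation}

We divide the bad $x$ into three types. Type 1 consists of those for which $\X\cap\langle x\rangle_{2K^2}$ has a second element. By \eqref{parallel} and since $B$ is spread, they contribute $O(\Psi^{-18}|B|\varrho^{j+1})$ to the mean in \eqref{Ebound}. Type 2 consists of those in $C_Z$. They contribute $O(|C_Z|\varrho^{j+1})$ by \eqref{indep}.

The remaining bad $x$ have type 3. Their witnesses have $\mathbf c\ne0$, so are adjacent to $x$ and lie in $C_Z$. Two distinct $x,x'$ of type 3 cannot share a witness. Indeed, eliminating it would show either that $x'\in\langle x\rangle_{2K^2}$, or that $xx'$ is an edge missing $C_Z$. Counting witnesses by \eqref{indep}, we see that type 3 also contributes $O(|C_Z|\varrho^{j+1})$.

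Lemma \ref{matching} now gives $\mathcal E\ll\Psi^{-8}\Lambda\exp(\Lambda)$, and \eqref{poisson} follows from \eqref{expansion}.
\end{proof}

\subsection{Reduction to small height}

We use Bazzi's theorem \cite{Baz}. Let $\phi$ be a Boolean formula in disjunctive normal form with $m$ terms, let $0<\delta<1/2$, and let $k\ge C\log^2(m/\delta)$ for a suitable absolute constant $C$. If the inputs are $k$-wise independent uniform bits, then the probability that $\phi$ holds is within $\delta$ of its value for fully independent uniform bits.

\begin{prop}\label{model}
Let $B\subset\N\cap\langle\mathbf y\rangle_H$, where $\mathbf y\in\Z^D$ and $D\le\Psi^{30}$. Then there is a set $B'$ of $|B|$ positive rationals, with numerators and denominators at most $\exp(\Psi^{O(1)})$, such that
\[
h(B,\eta)\le h(B',\eta/2)+O(1/\Psi).
\]
\end{prop}

\begin{proof}
Write each $a\in B$ as $\mathbf u_a\cdot\mathbf y/k_a$, with $\mathbf u_a\in\Z^D\cap[-H,H]^D$ and $1\le k_a\le H$. Let $k=\lceil\Psi^{C_0}\rceil$, where $C_0$ is a large absolute constant, and let $R=\lceil DH^{k+3}\rceil$.

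\emph{Step 1: new generators.} Start with $\Gamma=\Z^D$. As long as the dual lattice $\Gamma^*$, taken inside $W=\operatorname{span}_\R\Gamma$, has a primitive vector $\mathbf v$ with $|\mathbf v|\le R$ and $\mathbf v\cdot\mathbf y=0$, replace $\Gamma$ by $\Gamma\cap\mathbf v^\perp$. Each step lowers the rank and multiplies the covolume by $|\mathbf v|$. The final lattice contains $\mathbf y$, has covolume at most $R^D$, and satisfies
\begin{equation}\label{norel}
\mathbf v\cdot\mathbf y\ne0\quad\text{for all }\mathbf v\in\Gamma^*\text{ with }0<|\mathbf v|\le R.
\end{equation}
Non-zero vectors of $\Gamma$ have length at least $1$. By Minkowski's second theorem, $W$ therefore has a basis of vectors $\mathbf g_i\in\Gamma$ of length at most $G=(DR)^D$. The vector $\mathbf y'=\sum_i(3RG)^i\mathbf g_i$ also satisfies \eqref{norel}, because the $\mathbf v\cdot\mathbf g_i$ are integers in $[-RG,RG]$, not all zero. Put
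\[
B'=\{|\mathbf u_a\cdot\mathbf y'|/k_a:\ a\in B\}.
\]
These fractions have the required height. The orthogonal projection of any $\mathbf u\in\Z^D$ onto $W$ lies in $\Gamma^*$. So for $|\mathbf u|\le R$ we have $\mathbf u\cdot\mathbf y=0$ if and only if $\mathbf u\cdot\mathbf y'=0$. Applying this to $\mathbf u_a$ and to $k_{a'}\mathbf u_a\pm k_a\mathbf u_{a'}$ shows that the fractions are non-zero and distinct.

\emph{Step 2: limited independence.} Let $M$ be the least common multiple of the $k_a$, and let $\alpha$ be uniform in $[0,M)$. Independently, choose $\zeta\in W$ whose coordinates in an orthonormal basis are independent and have the Fej\'er density with Fourier transform $\max\{0,1-|\xi|/H^3\}$. Outside an event of probability $O(D/H)$, all coordinates are at most $H^{-2}$ in absolute value, and then
\begin{equation}\label{noise}
|\mathbf u_a\cdot\zeta|\le D/H\le\eta/4\quad\text{for all }a\in B.
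\end{equation}
Let $\theta=\alpha\mathbf y+\zeta$. If $Q\mid M$ and $Q\le H^k$, then $\theta$ is exactly uniform in $W/Q\Gamma$. Indeed, for non-zero $\mathbf v\in\Gamma^*$ the mean of $\exp(2\pi i\,\mathbf v\cdot\theta/Q)$ vanishes. For $|\mathbf v|\le R$ this follows from \eqref{norel}, and for $|\mathbf v|>R$ from the choice of $\zeta$.

Write $\theta=\mathbf x+\mathbf t$, with $\mathbf x$ in a fixed fundamental domain for $\Gamma$ and $\mathbf t\in\Gamma$. For $p\mid M$, let $\mathbf t_p$ be the class of $\mathbf t$ modulo $p^{\nu_p(M)}\Gamma$. Note that $p^{\nu_p(M)}\le H$. Hence, conditionally on almost every $\mathbf x$, the $\mathbf t_p$ are uniform and $k$-wise independent.

\emph{Step 3: comparison.} Let $\mathcal U$ be the event that $\|\mathbf u_a\cdot\theta/k_a\|\le3\eta/4$ for some $a\in B$. Given $\mathbf x$, it is a union of at most $N$ events, each depending on at most $2\log H$ of the $\mathbf t_p$.

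Label the values of $\mathbf t_p$ by $0,\dots,q-1$, where $q\le H^D$. Add an independent uniform variable in $[0,1)$ to the label, divide by $q$, and keep the first $b=\lceil\Psi^{44}\rceil$ binary digits. The resulting bits are uniform and $k$-wise independent, and they determine $\mathbf t_p$ except with probability at most $q2^{-b}$. So, up to an event of probability $O(1/\Psi)$, $\mathcal U$ is given by a formula in disjunctive normal form with at most $N2^{2b\log H}\le\exp(\Psi^{58})$ terms.

For $C_0$ large, Bazzi's theorem shows that the probability of $\mathcal U$ is within $O(1/\Psi)$ of its value for $\theta$ uniform in $W/M\Gamma$. The same holds with $\mathbf y'$ in place of $\mathbf y$. By \eqref{noise}, up to errors $O(1/\Psi)$, the probability that $\mathcal U$ fails is at least $h(B,\eta)$ for $\mathbf y$ and at most $h(B',\eta/2)$ for $\mathbf y'$.
\end{proof}

\subsection{Sets of small height}

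\begin{prop}\label{height}
Let $B$ consist of positive rationals with numerators and denominators at most $\exp(\Psi^C)$. Then, with $c>0$ and the implied constant depending only on $C$,
\[
h(B,\eta/2)\ll\exp(-c\Psi/\log N)+(\log\Psi)^4/\Psi.
\]
\end{prop}

\begin{proof}
Write $a=u_a/k_a$ in lowest terms, and let $S$ be the set of primes dividing some $u_ak_a$. Then $|S|\le N^{O(1)}$, so $\Pi(S)\ll\log N$. Call $p\in S$ \emph{heavy} if it divides $k_a$ for at least $\Psi^{-3}N$ elements $a\in B$, and \emph{light} otherwise. There are $O(\Psi^{C+3})$ heavy primes.

Let $p_a$ be the largest light prime dividing $k_a$, and let $q_a$ be the exact power of $p_a$ dividing $k_a$. If there is no such prime, put $p_a=q_a=1$. Let $S_a$ consist of the primes in $S$ that are heavy, or at most $p_a$, or divide $u_a$. Then $S_a$ contains all prime factors of $u_ak_a$, and
\begin{equation}\label{Pia}
\Pi_a:=\Pi(S_a)\ll\log(p_a\Psi).
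\end{equation}
Define
\[
\Xi_a:=\{\xi\in\Q:\ \nu_p(\xi)=-\nu_p(a)\text{ for }p\in S_a,\ \ \nu_p(\xi)\ge0\text{ for }p\notin S_a\}.
\]
This is the set of $b/a$ with $b\in\Z$ divisible by no prime in $S_a$. For a parameter $\tau\in(1/2,1]$, let $E_a$ be the set of $\alpha$ within $\tau\eta/(2a)$ of $\Xi_a$. Then $\PP(E_a)=\tau\eta/\Pi_a$, and $\|a\alpha\|\le\eta/2$ on $E_a$.

\emph{Step 1: a filtration.} Fix an integer $m\ge1$ exceeding all $\nu_p(k_a)$, and regard $\alpha$ as uniform modulo $M=\prod_{p\in S}p^m$. For light $p$, let $M_p$ be the part of $M$ composed of heavy primes and of primes below $p$. Let $\mathcal F_p$ be the $\sigma$-algebra of $M_p$-periodic sets. These $\sigma$-algebras increase with $p$. If $p_a=p$, then $E_a$ has period $p^mM_p$, so it lies in $\mathcal F_{p'}$ for every light $p'>p$.

Put $g_a=\PP(E_a\mid\mathcal F_{p_a})$ if $p_a>1$, and $g_a=\one_{E_a}$ otherwise. Let $\Xi_a'$ be defined like $\Xi_a$, except that for $p_a>1$ the condition at $p_a$ is relaxed to $\nu_{p_a}(\xi)\ge0$. Averaging over translations by multiples of $M_{p_a}$ when $p_a>1$, we find in all cases that
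\[
\Pi_ag_a(\alpha)=w_a\,\#\Big\{\xi\in\Xi_a':|\alpha-\xi|\le\frac{\tau\eta}{2a}\Big\},\qquad w_a:=\Pi_a\frac{\varphi(q_a)}{q_a^2}.
\]
Taking means shows that $\Xi_a'$ has on average $a/w_a$ points per unit length. Set
\[
f_\tau:=\sum_{a\in B}\Pi_ag_a,\qquad\text{so that}\qquad\Psi/4\le\E f_\tau=\tau\eta|B|\le\Psi.
\]
The condition $\xi\in\Xi_a'$ says that the reduced denominator of $\xi/M$ lies in a certain finite set of integers composed of primes in $S$. As a function of $\alpha/M$, the sum $f_\tau$ thus has the form required in Proposition \ref{variance}.

\emph{Step 2: perfect overlaps.} Suppose that $p_a\le p_{a'}$ and $\xi\in\Xi_a'\cap\Xi_{a'}'$. The reduced denominator of $\xi$ equals both $u_a$ and $u_{a'}$. Moreover, $k_a$ and $k_{a'}$ have the same valuation at all heavy primes and at all primes below $p_a$. Hence $a$ is determined by $a'$ and $q_a$, and
\[
a'/a=k_a/k_{a'}\le q_a/p_{a'}.
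\]
This pair contributes to the total perfect overlap of $f_1$ at most
\[
w_aw_{a'}\cdot\frac{a'}{w_{a'}}\cdot\frac\eta{\max\{a,a'\}}\le\frac{\eta\,\Pi_a}{\max\{q_a,p_{a'}\}}.
\]
By Chebyshev's bound, $\sum_q1/\max\{q,p_{a'}\}\ll1/\log(2p_{a'})$, where $q$ runs over $1$ and the powers of primes up to $p_{a'}$. With \eqref{Pia}, the total perfect overlap is
\[
\ll\eta\sum_{a'\in B}\frac{\log(p_{a'}\Psi)}{\log(2p_{a'})}\ll\Psi\log\Psi.
\]
Proposition \ref{variance} provides $\tau$ with $\Var f_\tau\ll\Psi(\log\Psi)^4$. We fix this $\tau$, and obtain
\begin{equation}\label{cheb}
\PP(f_\tau<\Psi/8)\ll(\log\Psi)^4/\Psi.
\end{equation}

\emph{Step 3: revealing the primes.} For light $p$, let $B_p=\{a\in B:p_a=p\}$, $U_p=\bigcup_{a\in B_p}E_a$ and $\pi_p=\PP(U_p\mid\mathcal F_p)$. The sets $\Xi_a$ with $a\in B_p$ are disjoint, since $p$ and a point of $\Xi_a$ determine $u_a$ and $k_a$. By Lemma \ref{two}, $\PP(E_a\cap E_{a'})\le\eta^2$ for distinct $a,a'\in B_p$. So the non-negative function
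\[
L:=\sum_{p\text{ light}}\Big(\sum_{a\in B_p}g_a-\pi_p\Big)
\]
has mean at most $\eta^2\sum_p|B_p|^2\le\eta^2N^2\Psi^{-3}=1/\Psi$. In particular, $\PP(L>1)\le1/\Psi$.

Suppose that $\alpha$ lies in no $E_a$, that $f_\tau\ge\Psi/8$, and that $L\le1$. Then $g_a=0$ whenever $p_a=1$, and so
\[
\sum_p\pi_p\ge\frac{f_\tau}{\Pi(S)}-1\ge\frac{c\Psi}{\log N}-1.
\]
Since $(1-x)\exp(x)\le1$, successive conditioning gives $\E\prod_p(1-\one_{U_p})\exp(\pi_p)\le1$. Such $\alpha$ therefore have density $O(\exp(-c\Psi/\log N))$. Together with \eqref{cheb}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{finite}}

As long as some $\langle Y\rangle_H$, with $Y$ a tuple of at most $\Psi^{10}$ integers, contains more than $\Psi^{-20}N$ of the remaining elements of $A$, remove those elements. This stops after at most $\Psi^{20}$ steps.

If at least $N/2$ elements remain, they form a spread set $B$, and Proposition \ref{spread} applies. Otherwise let $B$ be the set of removed elements. Concatenating the tuples gives $B\subset\langle\mathbf y\rangle_H$, where $\mathbf y$ has at most $\Psi^{30}$ entries. We apply Proposition \ref{model} to $B$, and then Proposition \ref{height} to $B'$. In both cases \eqref{target} follows from $h(A,\eta)\le h(B,\eta)$.\qed

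\section{Proofs of results on uniform approximation}\label{sec:unif}

\subsection{Proof of Theorem \ref{main}}

Let $\Psi_k=k(\log k)^{5+\varepsilon/2}$. By Theorem \ref{finite}, for large $k$,
\[
h\big(\{a_1,\dots,a_{2^k}\},\Psi_k/2^k\big)\ll_\varepsilon\exp\big(-c(\log k)^5\big)+\frac1{k(\log k)^{1+\varepsilon/2}}.
\]
This is summable. By the Borel--Cantelli lemma, almost every $\alpha$ satisfies $\min_{n\le2^k}\|a_n\alpha\|\le\Psi_k/2^k$ for all large $k$. For $2^k\le N<2^{k+1}$ and $k$ large, $\Psi_k/2^k\le\log N(\log\log N)^{5+\varepsilon}/N$.\qed

\subsection{Proof of Theorem \ref{sharp}: The counterexample}

Kleinbock and Wadleigh \cite[Theorem 1.6]{KW} proved the following. If $\psi_1$ is positive and non-increasing with $\sum_j1/(j^2\psi_1(j))=\infty$, then for almost every $(\theta,\beta)\in\R^2$ there are arbitrarily large $T$ such that $\|n\theta+\beta\|\ge\psi_1(T)$ for all integers $|n|<T$. Taking $\psi_1(T)=2\psi(\lceil T\rceil-1)$, we see that almost every $(\theta,\beta)$ satisfies
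\begin{equation}\label{kw}
\min_{1\le n\le N}\|n\theta+\beta\|>\psi(N)
\end{equation}
for infinitely many $N$.

We construct $\A$ in blocks, starting from $a_1=1$. At stage $j$, suppose that $a_1<\dots<a_{N_0}$ have been chosen. The divergence hypothesis forces $\psi(N)\to0$, so there is $N_1>N_0$ with $2N_0\psi(N_1)<2^{-j}$. Choose $N_2\ge N_1$ such that the open set $U\subset(\R/\Z)^2$ on which \eqref{kw} holds for some $N\in[N_1,N_2]$ has measure greater than $1-2^{-j}$.

As the integer $b$ tends to infinity, the distribution of $(\alpha,b\alpha)$ converges weakly to Lebesgue measure on the torus, by Weyl's criterion. Hence there is $b>a_{N_0}$ with $\PP((\alpha,b\alpha)\in U)>1-2^{-j}$. Put $a_n=n+b$ for $N_0<n\le N_2$.

Outside a set of measure $2^{1-j}$, we now have $\min_{n\le N}\|a_n\alpha\|>\psi(N)$ for some $N\in[N_1,N_2]$. By the Borel--Cantelli lemma, for almost every $\alpha$ this happens at all but finitely many stages. Thus $\lambda(W_u(\psi,\A))=0$.\qed

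\begin{thebibliography}{99}
\bibitem{AEM} C. Aistleitner, D. El-Baz and M. Munsch. Difference sets and the metric theory of small gaps. \emph{Int. Math. Res. Not.}, 2023. arXiv:2108.02227.
\bibitem{AR} N. Alon and I. Z. Ruzsa. Non-averaging subsets and non-vanishing transversals. \emph{J. Combin. Theory Ser. A}, 86:1--13, 1999.
\bibitem{Baz} L. M. J. Bazzi. Polylogarithmic independence can fool DNF formulas. \emph{SIAM J. Comput.}, 38:2220--2272, 2009.
\bibitem{Bek} A. Beker. Improved bounds for non-vanishing transversals. arXiv:2611.36835, 2026.
\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum. Sommes de G\'al et applications. \emph{Proc. Lond. Math. Soc.}, 119:104--134, 2019.
\bibitem{CGTH} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel. A new approach to strong convergence. arXiv:2405.16026.
\bibitem{DH} T. Dyer and G. Harman. Sums involving common divisors. \emph{J. London Math. Soc.}, 34:1--11, 1986.
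\bibitem{FT} A. Frank and \'E. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. \emph{Combinatorica}, 7:49--65, 1987.
\bibitem{GKST} O. Goldreich, H. Karloff, L. J. Schulman and L. Trevisan. Lower bounds for linear locally decodable codes and private information retrieval. \emph{Comput. Complexity}, 15:263--296, 2006.
\bibitem{GW} B. Green and A. Walker. Extremal problems for GCDs. \emph{Combin. Probab. Comput.}, 30:922--929, 2021.
\bibitem{HM} M. Hauke-Treuer and M. Munsch. Diophantine approximation with restricted denominators, metric gaps, and GCD sums of rough numbers. arXiv:2611.41149, 2026.
\bibitem{Kat} I. K\'atai. A remark on a theorem of H. Daboussi. \emph{Acta Math. Hungar.}, 47:223--225, 1986.
\bibitem{KW} D. Kleinbock and N. Wadleigh. An inhomogeneous Dirichlet theorem via shrinking targets. \emph{Compos. Math.}, 155:1402--1423, 2019.
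\bibitem{KMY} D. Koukoulopoulos, J. Maynard and D. Yang. An almost sharp quantitative version of the Duffin--Schaeffer conjecture. arXiv:2404.14628.
\bibitem{Mon} H. L. Montgomery. \emph{Ten Lectures on the Interface between Analytic Number Theory and Harmonic Analysis}. Amer. Math. Soc., 1994.
\bibitem{PV} A. D. Pollington and R. C. Vaughan. The $k$-dimensional Duffin and Schaeffer conjecture. \emph{Mathematika}, 37:190--200, 1990.
\bibitem{Whi} H. Whitney. A logical expansion in mathematics. \emph{Bull. Amer. Math. Soc.}, 38:572--579, 1932.
\end{thebibliography}

\end{document}
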